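\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\ZZ{\mathrm{Z}}
\newcommand\YY{\mathrm{Y}}
\newcommand\HK{\mathrm{HK}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Approximate polynomials]{Approximate polynomials and weighted inverse Gowers theory for finite abelian groups}
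\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A map from a subset of a finite abelian group $G$ to an abelian group $H$ is an \emph{approximate polynomial} of degree $\leq k$ if its derivatives of order $k+1$ vanish on a positive proportion of all cubes. We prove an inverse theorem for these maps, for all $G$, $H$ and $k$, with constants independent of both groups: they are exactly the maps that agree on a dense set with a nilpolynomial of bounded complexity. If $G$ has bounded exponent, the nilpolynomial can be replaced by a genuine polynomial of degree $\leq k$ with values in a divisible group containing $H$. If $G$ or $H$ is a vector space over $\F_p$, this polynomial can be chosen to take values in $H$.

At the qualitative level, this extends a theorem of Manners from cyclic groups of prime order to all finite abelian groups, and a theorem of Gowers and Mili\'cevi\'c from high characteristic to every characteristic. The proofs apply inverse theorems for the $U^{2k+2}$ norm after adjoining the dual group of $H$ as a variable of weight $k+1$.
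\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The inverse problem for the Gowers norms asks which \emph{scalar} functions behave like a polynomial phase on many cubes. Jamneshan, Shalom and Tao \cite{jst} solved it for abelian groups of bounded exponent. Candela, Gonz\'alez-S\'anchez and Szegedy \cite{cgss} then solved it for all finite abelian groups, proving a conjecture of Jamneshan and Tao \cite{jt}. In this paper we solve the corresponding problem for maps with values in an \emph{arbitrary} abelian group. Here the conclusion is exact agreement rather than correlation, and no constant may depend on the target. This is the higher order form of the theorem of Balog--Szemer\'edi--Gowers and Freiman on approximate homomorphisms.

The results that we quote on nilmanifolds and Host--Kra factors are gathered in two appendices.

\subsection{Approximate polynomials}

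Throughout, $G$ is a finite abelian group, $H$ is an abelian group, $\T=\R/\Z$, and $e(\theta)\coloneqq e^{2\pi i\theta}$. We write $\partial_h\phi(x)\coloneqq\phi(x+h)-\phi(x)$. A map $P$ between abelian groups is a \emph{polynomial of degree $\leq k$} if $\partial_{h_1}\dots\partial_{h_{k+1}}P=0$ for all $h_1,\dots,h_{k+1}$. Every function $v\colon\{0,1\}^n\to H$ has a unique expansion
\[
v(\omega)=\sum_{S\subseteq[n]}\omega^S v_S,\qquad \omega^S\coloneqq\prod_{i\in S}\omega_i,\quad v_S\in H.
\]
We say that $v$ has \emph{degree $\leq k$} if $v_S=0$ whenever $|S|>k$. The top coefficient $v_{[n]}$ is, up to sign, the alternating sum $\sum_\omega(-1)^{|\omega|}v(\omega)$.

\begin{definition}[Approximate polynomials]
Let $A\subseteq G$, let $\phi\colon A\to H$, and let $n>k\geq0$. A pair $(x,h)\in G\times G^n$ is a \emph{good $n$-cube} if $x+\omega\cdot h\in A$ for all $\omega\in\{0,1\}^n$ and the function $\omega\mapsto\phi(x+\omega\cdot h)$ has degree $\leq k$. We let $c_{k,n}(\phi)$ be the proportion of pairs that are good, and put $c_k(\phi)\coloneqq c_{k,k+1}(\phi)$. We call $\phi$ a \emph{$\delta$-approximate polynomial of degree $\leq k$} if $c_k(\phi)\geq\delta$.
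\end{definition}

When $A=G$, the quantity $c_k(\phi)$ is just the probability that $\partial_{h_1}\dots\partial_{h_{k+1}}\phi(x)=0$. A set of density $\alpha$ contains a proportion at least $\alpha^{2^{k+1}}$ of all $(k+1)$-cubes, by the monotonicity of the Gowers norms. Hence
\begin{equation}\label{easy}
c_k(\phi)\geq\alpha^{2^{k+1}}\quad\text{if all $(k+1)$-cubes in some subset of $A$ of size $\alpha|G|$ are good.}
\end{equation}
In particular, a map that agrees with a polynomial on a dense set is an approximate polynomial. Our first two results reverse this implication.

\begin{theorem}[Groups of bounded exponent]\label{bounded-thm}
Let $k,m\geq1$ and $\delta>0$. There is $\eps=\eps(k,m,\delta)>0$ with the following property. Let $G$ be a finite abelian group with $mG=0$, let $H$ be an abelian group, and let $H'$ be a divisible group containing $H$. If $\phi\colon A\to H$ is a $\delta$-approximate polynomial of degree $\leq k$, then there is a polynomial $P\colon G\to H'$ of degree $\leq k$ such that
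\[
|\{x\in A:\phi(x)=P(x)\}|\geq\eps|G|.
\]
\end{theorem}

The group $H'$ plays the role that $\T$ plays for non-classical polynomials. For vector spaces it is not needed.

\begin{theorem}[Vector spaces in every characteristic]\label{vector-thm}
Let $k\geq1$, let $p$ be a prime, and let $\delta>0$. There is $\eps=\eps(k,p,\delta)>0$ with the following property. Let $G$ be a finite abelian group and $H$ an abelian group, and suppose that $pG=0$ or $pH=0$. Then every $\delta$-approximate polynomial $\phi\colon A\to H$ of degree $\leq k$ agrees with a polynomial $P\colon G\to H$ of degree $\leq k$ at $\eps|G|$ or more points.
\end{theorem}

For instance, a map $\F_2^n\to\F_2^N$ that passes the degree $k$ cube test with probability $\delta$ agrees with a \emph{classical} polynomial map of degree $\leq k$ on a set of density $\eps(k,\delta)$. The content of this statement is its uniformity in $N$, since for bounded $N$ a constant map would do. One way to express this uniformity is as a simultaneous extension theorem. Call a map on $A$ \emph{locally polynomial of degree $\leq k$} if every $(k+1)$-cube contained in $A$ is good.

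\begin{corollary}[Simultaneous extension]\label{extension}
Let $A\subseteq G$ have density at least $\delta$, and let $k\geq1$.
\begin{itemize}
\item[(i)] If $mG=0$, there is $X\subseteq A$ with $|X|\geq\eps(k,m,\delta)|G|$ such that every locally polynomial map $A\to\T$ of degree $\leq k$ agrees on $X$ with a polynomial $G\to\T$ of degree $\leq k$.
\item[(ii)] For every $G$ and every prime $p$, the same holds with $\F_p$ in place of $\T$ and with $|X|\geq\eps(k,p,\delta)|G|$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $\mathcal L$ be the set of all the locally polynomial maps in question. By \eqref{easy}, the map $x\mapsto(\psi(x))_{\psi\in\mathcal L}$ is a $\delta^{2^{k+1}}$-approximate polynomial with values in $\T^{\mathcal L}$ or $\F_p^{\mathcal L}$. Apply Theorem \ref{bounded-thm} or Theorem \ref{vector-thm} to it.
\end{proof}

This may be compared with the extension theorem of Kazhdan and Ziegler \cite{kz}, where no points are discarded but $A$ is required to be a variety of high rank.

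For $k=1$, the structure of approximate polynomials follows from the Balog--Szemer\'edi--Gowers theorem and the Freiman-type theorem of Green and Ruzsa \cite{gr}. For groups of bounded exponent, Gowers, Green, Manners and Tao \cite{ggmt} proved the latter with polynomial bounds. Approximate polynomials of higher degree go back to the work of Gowers \cite{gowers}. Manners \cite{manners} described them on cyclic groups of prime order, as the main step in his quantitative inverse theorem for those groups. Gowers and Mili\'cevi\'c \cite{gm} deduced from their theorem on Freiman multi-homomorphisms the case of Theorem \ref{vector-thm} in which $G$ and $H$ are both vector spaces over $\F_p$ and $p$ is large in terms of $k$. Mili\'cevi\'c has since obtained a quantitative inverse theory for the $U^4$ norm on general groups \cite{mil-u4}, and quasipolynomial bounds for all the Gowers norms in high characteristic \cite{mil-quasi}. To our knowledge, for general $k$ Theorem \ref{vector-thm} is new even for maps $\F_2^n\to\F_2^N$.

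In \cite{gowers,manners,gm}, information on approximate polynomials is used to study the Gowers norms. We argue in the opposite direction, as Green and Tao \cite{gt-equiv} and Lovett \cite{lovett} did for $k=1$.

\subsection{Nilpolynomials and general groups}

On a general group there are too few polynomials for the above theorems to hold, and one has to allow expressions involving integer parts. The following notion is modeled on the nil-polynomials of Manners \cite{manners}, in a form that makes sense for every $G$ and $H$. The terminology for nilmanifolds is recalled in Appendix \ref{nil-app}.

\begin{definition}[Frames and nilpolynomials]\label{nilpoly-def}
A \emph{frame of degree $\leq k$} consists of the following data:
\begin{itemize}
\item[(i)] a filtered nilmanifold $N/\Gamma$ of degree $\leq k$ with a relatively compact fundamental domain, so that each $a\in N$ factors uniquely as $a=\{a\}[a]$ with $\{a\}$ in this domain and $[a]\in\Gamma$;
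\item[(ii)] a free abelian group $\Lambda$ of finite rank, with a chain of direct summands
\[
\Lambda=\Lambda_0\geq\Lambda_1\geq\dots\geq\Lambda_{k+1}=0;
\]
\item[(iii)] an action of $\Gamma$ on $\Lambda$ such that $(\gamma-1)\Lambda_j\subseteq\Lambda_{i+j}$ for $\gamma\in\Gamma\cap N_i$, where $\Lambda_j=0$ for $j>k$;
\item[(iv)] a homomorphism $\eta\colon\Lambda\to\Z$.
\end{itemize}
Then $\Gamma$ acts on $H\otimes\Lambda$, and $\eta$ maps $H\otimes\Lambda$ to $H$.

Let $\pi\colon\Z^r\to G$ be a surjective homomorphism. Let $g\colon\Z^r\to N$ be a polynomial map, and let $\Psi\colon\Z^r\to H\otimes\Lambda$ be a map whose derivatives of order $j$ take values in $H\otimes\Lambda_j$ for every $j$. Suppose that whenever $\pi(n)=\pi(n')$ there is $\gamma\in\Gamma$ with
\begin{equation}\label{periodic}
g(n')=g(n)\gamma^{-1},\qquad\Psi(n')=\gamma\Psi(n).
\end{equation}
Then the formula
\begin{equation}\label{nilpoly}
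\Phi(\pi(n))\coloneqq\eta\bigl([g(n)]\,\Psi(n)\bigr)
\end{equation}
defines a map $\Phi\colon G\to H$, which we call a \emph{nilpolynomial} with the given frame, relative to $\pi$.
\end{definition}

In a basis of $\Lambda$, the right-hand side of \eqref{nilpoly} is a sum of $\operatorname{rank}\Lambda$ ordinary polynomials $\Z^r\to H$ of degree $\leq k$, with integer coefficients determined by the integer part $[g(n)]$. Note that a frame involves neither $G$ nor $H$. We can now state our main result.

\begin{theorem}[Inverse theorem for approximate polynomials]\label{main-thm}
Let $k\geq1$.
\begin{itemize}
\item[(i)] For every $\delta>0$ there are $\eps>0$ and a finite collection of frames of degree $\leq k$, depending only on $k$ and $\delta$, with the following property. Let $G$ be a finite abelian group, let $\pi\colon\Z^r\to G$ be a surjective homomorphism, and let $H$ be an abelian group. Then every $\delta$-approximate polynomial $\phi\colon A\to H$ of degree $\leq k$ agrees at $\eps|G|$ or more points with a nilpolynomial $G\to H$, relative to $\pi$, whose frame lies in this collection.
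\item[(ii)] Conversely, if $\phi$ agrees at $\eps|G|$ or more points with a nilpolynomial whose frame has degree $\leq k$, then $c_k(\phi)\geq\delta$ for some $\delta>0$ depending only on $k$, $\eps$ and the frame.
\end{itemize}
\end{theorem}

\begin{remark}
These theorems apply to Freiman multi-homomorphisms. Suppose that $A\subseteq G_1\times\dots\times G_k$ has density $\delta$, and that $\phi$ respects every additive quadruple in $A$ along which only one coordinate varies. By counting cubes in one coordinate at a time, a product of $k$ random $(k+1)$-cubes lies in $A$ with probability at least $\delta^{2^{k(k+1)}}$. On such a product $\phi$ has degree $\leq1$ in each factor, so its restriction to the diagonal has degree $\leq k$. Thus $c_k(\phi)\geq\delta^{2^{k(k+1)}}$.
\end{remark}

\begin{remark}[Limitations]
Unlike \cite{manners,gm}, we obtain no effective bounds, because the inverse theorems that we quote provide none. The other losses in the proof of Theorem \ref{bounded-thm} are polynomial, so any effective form of Theorem \ref{jst-thm} below would carry over to it. We do not know whether $H'$ can be replaced by $H$ in Theorem \ref{bounded-thm} in general.
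\end{remark}

\subsection{An illustrative example}

Let $G=\Z/q\Z$ and $H=\Z$, and let $\phi(x)$ be the square of the representative of $x$ in $\{0,\dots,q-1\}$. This map is locally quadratic on the first half of the interval, so $c_2(\phi)$ is bounded below independently of $q$. On the other hand $\phi$ is injective, while every polynomial $G\to\Z$ is constant. Thus $\phi$ agrees with no polynomial at more than one point.

To write $\phi$ as a nilpolynomial, take $N/\Gamma=\R/\Z$ and $\Lambda=\Z^3$, with $\Lambda_1=0\times\Z^2$ and $\Lambda_2=0\times0\times\Z$. Let $j\in\Z$ act by
\[
(a,b,c)\mapsto(a,\;b-ja,\;c-2jb+j^2a),
\]
and let $\eta(a,b,c)=c$. The maps $g(n)=n/q$ and $\Psi(n)=(q^2,qn,n^2)$ obey \eqref{periodic}, and \eqref{nilpoly} equals $(n-q\lfloor n/q\rfloor)^2$. The frame does not depend on $q$.

\section{Overview of the main steps in the argument}

We may always replace $H$ by the subgroup generated by $\phi(A)$. Its Pontryagin dual $K=\hat H$ is then a compact abelian Lie group. As in \cite{gt-equiv,lovett}, we encode $\phi$ by the scalar function
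\begin{equation}\label{encode}
f(x,\xi)\coloneqq1_A(x)\,e(\xi\cdot\phi(x)),\qquad(x,\xi)\in G\times K.
\end{equation}
One can show that $f$ has large $U^{k+2}$ norm, and so correlates with an object of degree $k+1$ in $(x,\xi)$. To read off $\phi(x)$, however, we need that object to be \emph{linear} in $\xi$. In high characteristic one can try to isolate the linear part by dilating $\xi$, but this is not possible in general.

Our remedy is to give $x$ weight $1$ and $\xi$ weight
\[
w\coloneqq k+1.
\]
The phase $\xi\cdot\phi(x)$ then behaves as if it had degree $w+k=2k+1$. This is less than $2w$, so there is no room for a term that is nonlinear in $\xi$, and the coefficient of $\xi$ has degree at most $k$ in $x$. The price is that we need good cubes of dimension $2k+2$. These are supplied in Section \ref{cubes-sec}.

We assign the weight in two different ways. For general groups (Section \ref{weight-sec}) we place $K$ in degree $w$ of a filtration. We then use the inverse theorem of Candela and Szegedy \cite{cs}, which allows such domains, together with the embedding theorem of \cite{cgss}. In the resulting nilmanifold the subgroup $N_w$ is abelian. The variable $\xi$ therefore moves linearly along a torus, and the way in which this torus is twisted over the base gives a frame.

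For groups of bounded exponent (Section \ref{bounded-sec}) we want the genuine polynomials provided by \cite{jst}, and these are only available for the usual filtration. We imitate the weight by substituting for $\xi$ a polynomial $B(u)$ of degree $w$ whose rank tends to infinity. In the limit we obtain an ergodic system. There the inequality $2k+1<2w$ takes the form of a zero-one law: the projection of a polynomial phase of degree $\leq2k+1$ to the Host--Kra factor of order $k$ has modulus $0$ or $1$. This law yields a dense set on which $\phi$ satisfies \emph{every} linear relation that is satisfied by the polynomials of degree $\leq k$.

Finally, in Section \ref{vector-sec} we combine the two results to prove Theorem \ref{vector-thm}.

\section{Passing to larger cubes: the role of popularity}\label{cubes-sec}

The next lemma is a popularity argument of a type familiar from \cite{gowers,manners}.

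\begin{lemma}[Larger good cubes]\label{larger}
Let $\phi\colon A\to H$, let $n\geq k+1$, and put $b\coloneqq\binom nk$. Then
\[
c_{k,n+1}(\phi)\geq\Bigl(\frac{c_{k,n}(\phi)}{2b}\Bigr)^{b+2}.
\]
In particular, $c_k(\phi)\geq\delta$ implies $c_{k,2k+2}(\phi)\geq(\delta/2)^{O_k(1)}$.
\end{lemma}

\begin{proof}
Write $c=c_{k,n}(\phi)$, which we may assume to be positive, and $\tau=c/2b$. For $S\subseteq[n]$ of size $k$ let
\[
D_S(x,h)\coloneqq\Bigl(\prod_{i\in S}\partial_{h_i}\Bigr)\phi(x),
\]
whenever the $2^k$ points involved lie in $A$. This depends only on $x$ and $h_S=(h_i)_{i\in S}$. Given $h_S$, call a value \emph{popular} if $D_S(\cdot,h)$ attains it at least $\tau|G|$ times. There are at most $1/\tau$ popular values.

Fix $S$ and $i\notin S$. If $(x,h)$ is good, then $D_S(x+h_i,h)=D_S(x,h)$. Given $x$ and $h_S$, the point $x+h_i$ is uniformly distributed. Hence the probability that $(x,h)$ is good and $D_S(x,h)$ is not popular is at most $\tau$. It follows that the set $\mathcal G$ of good cubes for which all $b$ of the values $D_S(x,h)$ are popular has density at least $c/2$.

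For fixed $h$, the vector $(D_S(x,h))_S$ takes at most $\tau^{-b}$ values on $\mathcal G$. By the Cauchy--Schwarz inequality, with probability at least $\tau^b(c/2)^2\geq\tau^{b+2}$ a random triple $(x,x',h)$ satisfies $(x,h),(x',h)\in\mathcal G$ and $D_S(x,h)=D_S(x',h)$ for all $S$. For such a triple, the functions $\phi(x+\omega\cdot h)$ and $\phi(x'+\omega\cdot h)$ of $\omega$ have degree $\leq k$ and the same coefficients of degree $k$. Therefore $(x,(h,x'-x))$ is a good $(n+1)$-cube.
\end{proof}

\section{Linearity in the frequency: the role of weights}\label{weight-sec}

In this section we prove Theorem \ref{main-thm}. Let $w=k+1$. Given a finitely generated abelian group $H$ with dual $K$, we equip $Z=G\times K$ with the filtration
\begin{equation}\label{filtration}
Z_0=Z_1=G\times K,\qquad Z_2=\dots=Z_w=\{0\}\times K,\qquad Z_{w+1}=\{0\}.
\end{equation}
Its cubes are the maps $\omega\mapsto(x+\omega\cdot h,\xi(\omega))$ with $\xi$ of degree $\leq w$. In the language of nilspaces \cite{acs}, $Z$ is the product $\mathcal D_1(G)\times\mathcal D_w(K)$.

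Let $N/\Gamma$ be a filtered nilmanifold of degree $\leq2k+1$. Since $[N_w,N_w]\subseteq N_{2k+2}$ is trivial, $N_w$ is a real vector space. Put
\[
\Lambda\coloneqq\Gamma\cap N_w,\qquad\Lambda_j\coloneqq\Gamma\cap N_{w+j},\qquad T\coloneqq N_w/\Lambda=\Lambda\otimes\T.
\]
Each $\Lambda_j$ is a direct summand of $\Lambda$, and $\Lambda_{k+1}=0$. Conjugation gives an action of $\Gamma/\Lambda$ on $\Lambda$ and on $T$, which satisfies Definition \ref{nilpoly-def}(iii) because $[N_i,N_{w+j}]\subseteq N_{w+i+j}$. The nilmanifold $(N/N_w)/(\Gamma/\Lambda)$ has degree $\leq k$, and we fix a relatively compact fundamental domain for it. In this way each $\eta\in\Hom(\Lambda,\Z)=\hat T$ determines a frame of degree $\leq k$.

By Pontryagin duality we identify $H\otimes\Lambda$ with the group of continuous homomorphisms $K\to T$. Such a homomorphism $L$ lies in $H\otimes\Lambda_j$ exactly when it takes values in $N_{w+j}/\Lambda_j$. Moreover $\eta(L(\xi))=\xi\cdot\eta(L)$ for $\eta\in\hat T$ and $\xi\in K$.

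\begin{proposition}[Polynomial maps on $Z$]\label{linear}
Let $\theta\colon Z\to N/\Gamma$ be a continuous polynomial map, and let $\pi\colon\Z^r\to G$ be a surjective homomorphism. Then there are a polynomial map $g\colon\Z^r\to N$ and a map $\Psi\colon\Z^r\to H\otimes\Lambda$ such that
\begin{equation}\label{factor}
\theta(\pi(n),\xi)=g(n)\,\bigl(\Psi(n)(\xi)\bigr)\,\Gamma
\end{equation}
for all $n\in\Z^r$ and $\xi\in K$. The derivatives of $\Psi$ of order $j$ take values in $H\otimes\Lambda_j$, and $g,\Psi$ obey \eqref{periodic}.
\end{proposition}

\begin{proof}
By Lemma \ref{nil-facts}(iii) there is a polynomial map $g\colon\Z^r\to N$ with $\theta(\pi(n),0)=g(n)\Gamma$. Put
\[
a(n,\xi)\coloneqq g(n)^{-1}\theta(\pi(n),\xi)\in N/\Gamma.
\]
Give $\Z^r\times K$ the filtration analogous to \eqref{filtration}. Since the cubes of $N$ form a group, $a$ maps cubes to cubes.

Let $S=\{1,\dots,w\}$. The map $\omega\mapsto(n,\omega^S\xi)$ is a $w$-cube. Its image under $a$ equals the identity coset at every vertex except possibly the last. By Lemma \ref{nil-facts}(i), $a(n,\xi)$ lies in $N_w\Gamma/\Gamma$, which we identify with $T$. Thus $a$ is a continuous map to $T$, and $a(n,0)=0$. By Lemma \ref{nil-facts}(ii), the image under $a$ of any cube lifts to a cube of $N$ with values in the abelian group $N_w$. Consequently, for every $j\geq0$,
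\begin{equation}\label{top}
\text{the alternating sum of $a$ over any $(w+j)$-cube lies in }N_{w+j}/\Lambda_j.
\end{equation}

Let $S'=\{w+1,\dots,2w\}$, and apply \eqref{top} to the $2w$-cube $\omega\mapsto(n,\omega^S\xi+\omega^{S'}\xi')$. As $N_{2w}$ is trivial, we obtain
\[
a(n,\xi+\xi')-a(n,\xi)-a(n,\xi')=0.
\]
Hence $\Psi(n)\coloneqq a(n,\cdot)$ belongs to $H\otimes\Lambda$, and \eqref{factor} holds. Next, apply \eqref{top} to the $(w+j)$-cube
\[
\omega\mapsto\Bigl(n+\sum_{i=1}^j\omega_{w+i}h_i,\ \omega^S\xi\Bigr).
\]
This shows that $(\partial_{h_1}\dots\partial_{h_j}\Psi(n))(\xi)\in N_{w+j}/\Lambda_j$ for every $\xi$, which is the assertion about derivatives.

Finally, suppose that $\pi(n)=\pi(n')$. Then $g(n')=g(n)\gamma^{-1}$ for some $\gamma\in\Gamma$, and so $a(n',\xi)=\gamma\,a(n,\xi)$ in $N/\Gamma$. On $N_w\Gamma/\Gamma$, left multiplication by $\gamma$ coincides with conjugation by $\gamma$. Thus $\Psi(n')=\gamma\Psi(n)$.
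\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}(i)]
We may assume that $H$ is finitely generated. Let $f$ be the function \eqref{encode} on $Z$. Then
\[
\|f\|_{U^{2k+2}(Z)}^{2^{2k+2}}=\E_{x,h}\prod_\omega1_A(x+\omega\cdot h)\int e\Bigl(\sum_\omega(-1)^{|\omega|}\xi(\omega)\cdot\phi(x+\omega\cdot h)\Bigr)\,d\xi,
\]
where $\xi$ ranges over the compact group of maps $\{0,1\}^{2k+2}\to K$ of degree $\leq w$. The integrand is a character of this group, so the integral is $0$ or $1$. If $(x,h)$ is good, then $\omega\mapsto\xi(\omega)\cdot\phi(x+\omega\cdot h)$ has degree $\leq w+k=2k+1$. Its alternating sum then vanishes, and the integral is $1$. The right-hand side is therefore at least $c_{k,2k+2}(\phi)$, which is at least $(\delta/2)^{O_k(1)}$ by Lemma \ref{larger}.

We apply Theorem \ref{nil-inverse} with $d=2k+1$. It gives $\eps_0=\eps_0(k,\delta)>0$, a pair $(N/\Gamma,F)$ from a finite list depending only on $k$ and $\delta$, and a continuous polynomial map $\theta\colon Z\to N/\Gamma$ such that
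\begin{equation}\label{corr}
\Bigl|\E_{x\in G}1_A(x)\int_Ke(\xi\cdot\phi(x))\,\overline{F(\theta(x,\xi))}\,d\xi\Bigr|\geq\eps_0.
\end{equation}
Let $g$ and $\Psi$ be as in Proposition \ref{linear}, and let $\bar g$ be $g$ modulo $N_w$. For $x\in G$ choose $n\in\pi^{-1}(x)$ and put
\[
L_x\coloneqq[\bar g(n)]\Psi(n)\in H\otimes\Lambda.
\]
For each $\eta\in\hat T$, the map $x\mapsto\eta(L_x)$ is a nilpolynomial. Since $\Lambda$ is cocompact in $N_w$, we can write $g(n)=b_x\gamma$, where $\gamma\in\Gamma$ is a lift of $[\bar g(n)]$ and $b_x$ lies in a compact set $C\subseteq N$ depending only on $N/\Gamma$. Now \eqref{factor} becomes
\[
\theta(x,\xi)=b_x\,L_x(\xi)\,\Gamma.
\]

The functions $t\mapsto F(bt\Gamma)$ on $T$, for $b\in C$, are bounded and equicontinuous. By Fej\'er's theorem there is a finite set $\Xi\subseteq\hat T$, depending only on $(N/\Gamma,F)$ and $\eps_0$, such that each of them is uniformly within $\eps_0/2$ of a trigonometric polynomial with frequencies in $\Xi$. Hence $F(\theta(x,\xi))$ is within $\eps_0/2$ of a linear combination of the characters $e(\xi\cdot\eta(L_x))$ with $\eta\in\Xi$. By orthogonality, the integral in \eqref{corr} has modulus at most $\eps_0/2$ unless $\phi(x)=\eta(L_x)$ for some $\eta\in\Xi$. Its modulus is always at most $1$, so this alternative holds for at least $\eps_0|G|/2$ points $x\in A$. The claim follows from the pigeonhole principle applied to $\eta$.
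\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}(ii)]
We return to the notation of Definition \ref{nilpoly-def}. Let $O$ be the neighborhood of the identity given by Lemma \ref{nil-facts}(iv) for cubes of dimension $k+1$. Partition the fundamental domain into finitely many sets $O_1,\dots,O_s$ with $O_i^{-1}O_i\subseteq O$. By \eqref{periodic}, the element $\{g(n)\}$ depends only on $\pi(n)$, so we obtain a partition of $G$ into $s$ parts. By \eqref{easy}, it suffices to show that $\Phi$ is locally polynomial of degree $\leq k$ on each part. We may then take $\delta=(\eps/s)^{2^{k+1}}$.

Take a $(k+1)$-cube inside one part, and lift it to a cube $(n_\omega)_\omega$ in $\Z^r$. Write $a_\omega=\{g(n_\omega)\}$ and $\gamma_\omega=[g(n_\omega)]$. Then $(a_0^{-1}a_\omega\gamma_\omega)_\omega$ is a cube of $N$, and $a_0^{-1}a_\omega\in O$. By Lemma \ref{nil-facts}(iv), $(\gamma_\omega)_\omega$ is a cube. It is therefore a product of maps $\omega\mapsto\gamma^{\omega^S}$ with $\gamma\in\Gamma\cap N_{|S|}$.

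Let $\mathcal C$ be the group of maps $v\colon\{0,1\}^{k+1}\to H\otimes\Lambda$ with $v_{S'}\in H\otimes\Lambda_{|S'|}$ for all $S'$. It contains $\omega\mapsto\Psi(n_\omega)$. Applying $\gamma^{\omega^S}$ to $v\in\mathcal C$ adds
\[
\sum_{S'}\omega^{S\cup S'}(\gamma-1)v_{S'},
\]
which lies in $\mathcal C$ by Definition \ref{nilpoly-def}(iii). Hence $\omega\mapsto\gamma_\omega\Psi(n_\omega)$ lies in $\mathcal C$. Its top coefficient vanishes since $\Lambda_{k+1}=0$, and applying $\eta$ finishes the proof.
\end{proof}

\section{Groups of bounded exponent: the role of a zero-one law}\label{bounded-sec}

We now prove Theorem \ref{bounded-thm}. This section is independent of the previous one, and rests on the following result.

\begin{theorem}[Jamneshan--Shalom--Tao \cite{jst}]\label{jst-thm}
For all $d,m\geq1$ and $\delta>0$ there is $\eps=\eps(d,m,\delta)>0$ with the following property. If $G$ is a finite abelian group with $mG=0$, and $f\colon G\to\C$ satisfies $|f|\leq1$ and $\|f\|_{U^{d+1}(G)}>\delta$, then $|\E_{x\in G}f(x)e(-P(x))|>\eps$ for some polynomial $P\colon G\to\T$ of degree $\leq d$.
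\end{theorem}

\subsection{Bounding the exponent of the target}

\begin{lemma}\label{exponent}
Let $mG=0$ and $k\geq1$, and let $\phi\colon A\to H$ satisfy $c_k(\phi)\geq\delta$. Then there is a set $A'\subseteq A$ on which $m^k\phi$ is constant, such that $c_k(\phi|_{A'})\geq(\delta/2)^{O_{k,m}(1)}$.
\end{lemma}

\begin{proof}
We first claim that every partially defined map $\psi$ from $G$ to $H$ satisfies
\begin{equation}\label{lower}
c_{j-1}(m\psi)\geq(c_j(\psi)/2)^{O_m(1)}\qquad(j\geq1).
\end{equation}
Let $\psi_h=\partial_{h_1}\dots\partial_{h_{j-1}}\psi$, on its natural domain. Then $c_j(\psi)=\E_hc_1(\psi_h)$ and $c_{j-1}(m\psi)=\E_hc_0(m\psi_h)$. By Jensen's inequality we may thus take $j=1$, and we may assume that $c_1(\psi)>0$.

The graph of $\psi$ has at most $|G|$ elements and contains $c_1(\psi)|G|^3$ additive quadruples. By the Balog--Szemer\'edi--Gowers theorem \cite{tv}, it has a subset $S$ with $|S|\geq|G|/C$ and $|S+S|\leq C|S|$, where $C=(2/c_1(\psi))^{O(1)}$. By Pl\"unnecke's inequality, the $(m+1)$-fold sumset of $S$ has at most $C^{m+1}|S|$ elements. This sumset contains $S+(0,m\psi(x))$ for every $(x,\psi(x))\in S$. Since $S$ is a graph, distinct values of $m\psi(x)$ give disjoint translates. So $m\psi$ takes at most $C^{m+1}$ values on a set of density at least $1/C$, and $c_0(m\psi)\geq C^{-m-3}$. This proves \eqref{lower}.

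The quantity $c_0(\psi)$ is at most the largest density of a level set of $\psi$. Iterating \eqref{lower}, we find $\delta'=(\delta/2)^{O_{k,m}(1)}$ such that $m^k\psi$ has a level set of density at least $\delta'$ whenever $c_k(\psi)\geq2^{-2^{k+1}}\delta$.

For $A'\subseteq A$ put
\[
\mathcal N(A')\coloneqq c_k(\phi|_{A'})^{1/2^{k+1}}=\Bigl(\int_{\hat H}\|1_{A'}e(\xi\cdot\phi)\|_{U^{k+1}(G)}^{2^{k+1}}\,d\xi\Bigr)^{1/2^{k+1}}.
\]
By the triangle inequality, $\mathcal N$ is subadditive over disjoint unions. Let $A_1,\dots,A_s$ be the level sets of $m^k\phi$ of density at least $\delta'$, so that $s\leq1/\delta'$, and let $A_0$ be the rest of $A$. By the choice of $\delta'$ we have $\mathcal N(A_0)<\frac12\delta^{1/2^{k+1}}$. Hence $\mathcal N(A_i)\geq\frac12\delta'\delta^{1/2^{k+1}}$ for some $i\geq1$.
\end{proof}

\subsection{The zero-one law}

We use the notation of Appendix \ref{hk-app}.

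\begin{lemma}[Zero-one law]\label{zero-one}
Let $\YY$ be an ergodic $V$-system, and let $Q$ be a polynomial on $\YY$ of degree $\leq2k+1$. Then
\[
F\coloneqq\E\bigl(e(Q)\,\big|\,\ZZ^{\leq k}(\YY)\bigr)
\]
has modulus $0$ or $1$ almost everywhere. In particular, $e(Q)=F$ almost everywhere on $\{F\neq0\}$.
\end{lemma}

\begin{proof}
Let $\YY'$ be the relatively independent joining of two copies of $\YY$ over $\ZZ^{\leq k}(\YY)$, and put $W(y,y')\coloneqq Q(y)-Q(y')$. Each derivative of $Q$ of order $k+1$ is a polynomial of degree $\leq k$, and so is $\ZZ^{\leq k}(\YY)$-measurable. It follows that $W$ is a polynomial of degree $\leq k$ on $\YY'$.

The function $f\coloneqq(e(Q)-F)\overline F$ has zero conditional expectation on $\ZZ^{\leq k}(\YY)$, so $\|f\|_{U^{k+1}(\YY)}=0$. This seminorm is unchanged when we lift $f$ to $\YY'$ and multiply it by $e(-W)$. Therefore
\[
0=\int_{\YY'}f(y)\,e(Q(y')-Q(y))=\int_\YY|F|^2-\int_\YY|F|^4.
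\]
Since $|F|\leq1$, the first claim follows. The second follows from the identity $\E(|e(Q)-F|^2\mid\ZZ^{\leq k}(\YY))=1-|F|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{bounded-thm}}

We apply Lemma \ref{exponent}, subtract a constant from $\phi$, and pass to the subgroup generated by its values. After replacing $m$ by $m^k$ and adjusting $\delta$, we may thus assume that $H$ is finite and $mH=0$.

Let $J$ be the group of \emph{polynomial relations} on $G$, that is, of all $\mu\in\Z^G$ such that $\sum_x\mu_xP(x)=0$ for every polynomial $P\colon G\to\T$ of degree $\leq k$. We will find a set $X\subseteq A$ with $|X|\geq\eps|G|$ such that
\begin{equation}\label{relations}
\sum_{x\in X}\mu_x\phi(x)=0\quad\text{for every $\mu\in J$ supported on $X$.}
\end{equation}
Let us see why this is enough. Let $\iota\colon G\to\Z^G/J$ send $x$ to the class of the basis vector at $x$. This is a polynomial of degree $\leq k$, since alternating sums over $(k+1)$-cubes lie in $J$. By \eqref{relations}, the rule $\iota(x)\mapsto\phi(x)$ defines a homomorphism from the subgroup generated by $\iota(X)$ to $H$. As $H'$ is divisible, this extends to a homomorphism $\lambda\colon\Z^G/J\to H'$, and we can take $P=\lambda\circ\iota$.

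\medskip
\noindent\emph{A frequency of degree $k+1$.}
Let $K=\hat H$. Let $V$ be the direct sum of countably many copies of $(\Z/m\Z)^k\times K$, and let $V_L$ be the sum of the first $L$ copies. Define $B\colon V\to K$ by
\[
B\bigl((t_{j,1},\dots,t_{j,k},\xi_j)_{j\geq1}\bigr)\coloneqq\sum_jt_{j,1}\cdots t_{j,k}\,\xi_j.
\]
This is a polynomial of degree $\leq k+1$, so
\[
M(u_1,\dots,u_{k+1})\coloneqq\partial_{u_1}\dots\partial_{u_{k+1}}B
\]
is a constant that depends additively on each $u_i$. If $z\in H$ is nonzero, then $M\cdot z$ does not vanish identically on $V_1^{k+1}$. The average of $e(M\cdot z)$ over $V_1^{k+1}$ is therefore a number $\kappa_z\in[0,1)$. Since $M$ is a sum over the index $j$, we have
\begin{equation}\label{rank}
\E_{u_1\in V_{L_1},\dots,u_{k+1}\in V_{L_{k+1}}}e(M(u_1,\dots,u_{k+1})\cdot z)=\kappa_z^{\min_iL_i}.
\end{equation}

On $G\times V_L$ consider the function
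\[
f_L(x,u)\coloneqq1_A(x)\,e(B(u)\cdot\phi(x)).
\]
We expand its $U^{2k+2}$ norm and fix the cube in $G$. Averaging first over the coordinates $\xi_j$ of the cube in $V_L$ shows that the contribution is nonnegative. If the cube in $G$ is good, then the phase has degree $\leq2k+1$ on $\{0,1\}^{2k+2}$, and the contribution is $1$. Thus
\[
\|f_L\|_{U^{2k+2}(G\times V_L)}^{2^{2k+2}}\geq c_{k,2k+2}(\phi).
\]
By Lemma \ref{larger} and Theorem \ref{jst-thm}, there are $\eps=\eps(k,m,\delta)>0$ and polynomials $P_L\colon G\times V_L\to\T$ of degree $\leq2k+1$ such that
\begin{equation}\label{bias}
\sum_{x\in A}\bigl|\E_{u\in V_L}e\bigl(B(u)\cdot\phi(x)-P_L(x,u)\bigr)\bigr|\geq\eps|G|
\end{equation}
for every $L$. We extend $P_L$ to $G\times V$ using the projection $V\to V_L$.

\medskip
\noindent\emph{Passing to the limit.}
We now let $L\to\infty$, keeping $G$, $H$ and $\phi$ fixed. Let $Y$ be the set of pairs $(\beta,\rho)$ in which $\rho\colon G\times V\to\T$ is a polynomial of degree $\leq2k+1$, and $\beta\colon V\to K$ has the same derivatives of order $k+1$ as $B$. This is a compact metrizable space in the product topology, and $V$ acts on it by translation. Define continuous functions on $Y$ by
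\[
b(\beta,\rho)\coloneqq\beta(0),\qquad R_x(\beta,\rho)\coloneqq\rho(x,0),\qquad Q_x\coloneqq b\cdot\phi(x)-R_x\quad(x\in A).
\]
Each $Q_x$ is a polynomial of degree $\leq2k+1$ for the action of $V$.

Let $\nu_L$ be the distribution of the translate of $(B,P_L)$ by a uniformly random element of $V_L$. This measure is $V_L$-invariant, so every weak limit point $\nu$ of the $\nu_L$ is $V$-invariant. By \eqref{bias},
\begin{equation}\label{bias-limit}
\sum_{x\in A}\Bigl|\int_Ye(Q_x)\,d\nu\Bigr|\geq\eps|G|.
\end{equation}
The left-hand side is convex in $\nu$. By passing to a suitable ergodic component, we may therefore assume that the system $\YY=(Y,\nu)$ is ergodic.

\medskip
\noindent\emph{Choosing the set $X$.}
For $x\in A$ let $F_x\coloneqq\E(e(Q_x)\mid\ZZ^{\leq k}(\YY))$ and $E_x\coloneqq\{F_x\neq0\}$. By \eqref{bias-limit} we have $\sum_{x\in A}\nu(E_x)\geq\eps|G|$. Hence there is a set $X\subseteq A$ with $|X|\geq\eps|G|$ for which
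\[
E\coloneqq\bigcap_{x\in X}E_x
\]
has positive measure. The set $E$ is $\ZZ^{\leq k}(\YY)$-measurable. By Lemma \ref{zero-one}, so is $1_Ee(Q_x)$ for every $x\in X$.

To verify \eqref{relations}, let $\mu\in J$ be supported on $X$, and suppose for contradiction that $z\coloneqq\sum_x\mu_x\phi(x)$ is nonzero. Put
\[
R\coloneqq\sum_x\mu_xR_x,\qquad f\coloneqq e\Bigl(\sum_x\mu_xQ_x\Bigr)=e(b\cdot z-R).
\]
On the one hand, $1_Ef$ is $\ZZ^{\leq k}(\YY)$-measurable.

On the other hand, for every $(\beta,\rho)\in Y$ and $u_1,\dots,u_{k+1}\in V$, the map
\[
x\mapsto\partial_{(0,u_1)}\dots\partial_{(0,u_{k+1})}\rho(x,0)
\]
is a polynomial on $G$ of degree $\leq k$, and so is annihilated by $\mu$. This says that $R$ has degree $\leq k$ on $\YY$. Thus
\[
\partial_{u_1}\dots\partial_{u_{k+1}}(b\cdot z-R)=M(u_1,\dots,u_{k+1})\cdot z.
\]
By \eqref{rank} and \eqref{seminorm} we get $\|f\|_{U^{k+1}(\YY)}=0$, so $f$ is orthogonal to $\ZZ^{\leq k}(\YY)$. But then $\nu(E)=\int f\,\overline{1_Ef}\,d\nu=0$, a contradiction. This proves \eqref{relations}, and with it Theorem \ref{bounded-thm}.\qed

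\section{Vector spaces: the role of exact roots}\label{vector-sec}

It remains to prove Theorem \ref{vector-thm}. We treat its two hypotheses in turn.

\begin{proof}[Proof when $pH=0$]
Write $G=\bigoplus_{i=1}^r\Z/q_i\Z$ with each $q_i$ a prime power, and let $\pi\colon\Z^r\to G$ be the quotient map. Fix a power $q>k$ of $p$. We choose a section $\sigma\colon G\to\Z^r$ of $\pi$ one coordinate at a time. If $q_i$ is a power of $p$, we let $\sigma_i(x_i)$ be the representative of $x_i$ in $\{0,\dots,q_i-1\}$. Otherwise we let it be a nonnegative representative that is divisible by $q$.

For $0\leq a\leq k$, the map
\[
x_i\mapsto\binom{\sigma_i(x_i)}a\bmod p
\]
is a polynomial $\Z/q_i\Z\to\F_p$ of degree $\leq a$. Indeed, if $q_i$ is prime to $p$, it is constant by Lucas's theorem. If $q_i$ is a power of $p$ and $a\geq q_i$, it vanishes. If $q_i$ is a power of $p$ and $a<q_i$, then Lucas's theorem shows that the polynomial $n\mapsto\binom na\bmod p$ has period $q_i$, so it descends to $\Z/q_i\Z$.

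Every polynomial $\Psi_0\colon\Z^r\to H$ of degree $\leq k$ is a sum of terms $\binom{n_1}{a_1}\cdots\binom{n_r}{a_r}z$ with $z\in H$ and $a_1+\dots+a_r\leq k$. Since $pH=0$, it follows that $\Psi_0\circ\sigma\colon G\to H$ is a polynomial of degree $\leq k$.

By Theorem \ref{main-thm}(i), we have
\[
\phi(x)=\eta\bigl([g(\sigma(x))]\Psi(\sigma(x))\bigr)
\]
on a dense subset of $A$, where the density and the rank of $\Lambda$ are controlled by $k$ and $\delta$. The homomorphism $\eta\circ[g(\sigma(x))]\colon\Lambda\to\Z$ matters only modulo $p$, which leaves at most $p^{\operatorname{rank}\Lambda}$ possibilities. By the pigeonhole principle, there is a single $\eta'\colon\Lambda\to\Z$ such that $\phi=\eta'\circ\Psi\circ\sigma$ at $\eps(k,p,\delta)|G|$ or more points. We have just seen that this map is a polynomial of degree $\leq k$.
\end{proof}

For the other case we use the exact roots property \cite[Lemma 1.7]{tz}: multiplication by $p$ maps the polynomials $\F_p^n\to\T$ of degree $\leq k$ \emph{onto} the polynomials of degree $\leq\max(k-p+1,0)$.

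\begin{proof}[Proof when $pG=0$]
By Lemma \ref{exponent} we may assume that $H$ is a finite $p$-group, say
\[
H=\prod_{i=1}^s(p^{-a_i}\Z/\Z)\subseteq\T^s.
\]
In view of Theorem \ref{bounded-thm} with $H'=\T^s$, it suffices to prove the following claim for all such $H$.

\smallskip
\emph{Let $P\colon G\to\T^s$ be a polynomial of degree $\leq k$, and let $X\subseteq G$ be a set of density at least $\alpha$ with $P(X)\subseteq H$. Then $P$ agrees with a polynomial $G\to H$ of degree $\leq k$ at $\eps(k,p,\alpha)|G|$ or more points of $X$.}
\smallskip

We induct on $k$, the case $k=0$ being trivial. Coordinates with $a_i=0$ vanish on $X$ and can be discarded, so we assume that $a_i\geq1$ for all $i$. The polynomial $pP$ has degree at most $k'\coloneqq\max(k-p+1,0)<k$, and it maps $X$ into $pH$. By the induction hypothesis, it agrees with a polynomial $\Theta\colon G\to pH$ of degree $\leq k'$ on a set $X'\subseteq X$ whose density is bounded below in terms of $k,p,\alpha$.

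By the exact roots property, $\Theta=p\Theta'$ for some polynomial $\Theta'\colon G\to\T^s$ of degree $\leq k$. Since $a_i\geq1$, the polynomial $\Theta'$ takes values in $H$. The restriction of $P-\Theta'$ to $X'$ takes values in the vector space $H[p]=\{z\in H:pz=0\}$, and it is an approximate polynomial of degree $\leq k$ by \eqref{easy}. By the case of Theorem \ref{vector-thm} proved above, it agrees on a dense subset of $X'$ with a polynomial $\Theta''\colon G\to H[p]$ of degree $\leq k$. Then $\Theta'+\Theta''$ has the required property.
\end{proof}

\appendix

\section{Nilmanifolds and polynomial maps}\label{nil-app}

A \emph{filtration of degree $\leq d$} on a group $N$ is a chain $N=N_0=N_1\geq N_2\geq\cdots$ with $[N_i,N_j]\subseteq N_{i+j}$ and $N_{d+1}$ trivial. The \emph{$n$-cubes} of $N$ are the maps $\{0,1\}^n\to N$ of the form
\begin{equation}\label{normal}
\omega\mapsto\prod_{S\subseteq[n]}a_S^{\omega^S},\qquad a_S\in N_{|S|},
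\end{equation}
where the product is taken in a fixed order of nondecreasing $|S|$. They form a group $\HK^n(N)$; see \cite[Appendix E]{gt-lin}. By induction on $S$, the coefficient $a_S$ lies in the subgroup generated by the values of the cube at the vertices supported in $S$.

A \emph{filtered nilmanifold} $N/\Gamma$ consists of a connected, simply connected nilpotent Lie group $N$, a filtration by closed connected subgroups, and a discrete subgroup $\Gamma$ such that $\Gamma\cap N_i$ is cocompact in $N_i$ for all $i$. Its cubes are the images of the cubes of $N$. The group $\HK^n(N)$ is closed, and its $\Gamma$-valued elements form a cocompact subgroup \cite[Appendix E]{gt-lin}.

A map from a filtered group to $N$ or to $N/\Gamma$ is a \emph{polynomial map} if it takes cubes to cubes. The group $\Z^r$ always carries the filtration of degree $1$. The polynomial maps $\Z^r\to N$ are those with a Taylor expansion $n\mapsto\prod_\alpha a_\alpha^{\binom n\alpha}$, where $\alpha$ runs over multi-indices and $a_\alpha\in N_{|\alpha|}$.

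The following facts are standard, and we include the short proofs.

\begin{lemma}\label{nil-facts}
Let $N/\Gamma$ be a filtered nilmanifold, and let $j,n\geq1$.
\begin{itemize}
\item[(i)] If an $n$-cube of $N/\Gamma$ equals the identity coset at all vertices other than $(1,\dots,1)$, then its value at that vertex lies in $N_n\Gamma/\Gamma$.
\item[(ii)] A cube of $N/\Gamma$ with values in $N_j\Gamma/\Gamma$ is the image of a cube of $N$ with values in $N_j$.
\item[(iii)] Every polynomial map $\Z^r\to N/\Gamma$ lifts to a polynomial map $\Z^r\to N$.
\item[(iv)] There is a neighborhood $O$ of the identity in $N$ with the following property. If $(o_\omega\gamma_\omega)_\omega$ is an $n$-cube with $o_\omega\in O$ and $\gamma_\omega\in\Gamma$, then $(\gamma_\omega)_\omega$ is an $n$-cube.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), take a lift \eqref{normal}. Then $a_S\in\Gamma$ for $S\neq[n]$, while $a_{[n]}$ lies in the normal subgroup $N_n$.

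For (ii), the coefficients of a lift \eqref{normal} lie in $N_j\Gamma\cap N_{|S|}$. Each of them is therefore congruent modulo $N_j$ to some $\gamma_S\in\Gamma\cap N_{|S|}$. Multiply the lift on the right by the inverse of the cube with coefficients $\gamma_S$.

For (iii), we induct on the degree $d$, the case $d=0$ being trivial. Modulo $N_d$, the given map $\theta$ lifts to a polynomial map $\Z^r\to N/N_d$. Lifting its Taylor coefficients gives a polynomial map $g_1\colon\Z^r\to N$. Then $g_1^{-1}\theta$ takes values in the torus $N_d/(\Gamma\cap N_d)$, and it has degree $\leq d$ by (ii). Lifting Taylor coefficients again gives a polynomial $g_2\colon\Z^r\to N_d$ of degree $\leq d$, and $g_1g_2$ is a lift of $\theta$.

For (iv), choose a compact set $C\subseteq\HK^n(N)$ such that every cube is an element of $C$ times a $\Gamma$-valued cube. After multiplying on the right by a $\Gamma$-valued cube, we may assume that $(o_\omega\gamma_\omega)_\omega\in C$. If $O$ is relatively compact, this confines $(\gamma_\omega)_\omega$ to a finite set. The members of this set that are not cubes lie outside $C$, so they are excluded once $O$ is small enough.
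\end{proof}

Let $Z$ be a compact abelian Lie group, possibly disconnected, with a filtration by closed subgroups. For a bounded Borel function $f\colon Z\to\C$ we put
\[
\|f\|_{U^n(Z)}^{2^n}\coloneqq\int_{\HK^n(Z)}\prod_{\omega\in\{0,1\}^n}\mathcal C^{|\omega|}f(z_\omega)\,dz,
\]
where $\mathcal C$ is complex conjugation and $dz$ is the Haar probability measure. For the filtration of degree $1$ this is the usual Gowers norm.

\begin{theorem}[Candela--Szegedy; Candela--Gonz\'alez-S\'anchez--Szegedy]\label{nil-inverse}
Let $d\geq1$ and $\delta>0$. There are $\eps>0$ and a finite list of pairs $(N/\Gamma,F)$, where $N/\Gamma$ is a filtered nilmanifold of degree $\leq d$ and $F\colon N/\Gamma\to\C$ is continuous with $|F|\leq1$, with the following property. Let $Z$ be as above, with a filtration of degree $\leq d$, and suppose that $|f|\leq1$ and $\|f\|_{U^{d+1}(Z)}\geq\delta$. Then
\[
\Bigl|\int_Zf\cdot\overline{F\circ\theta}\Bigr|\geq\eps
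\]
for some pair in the list and some continuous polynomial map $\theta\colon Z\to N/\Gamma$.
\end{theorem}

\begin{proof}
The filtered group $Z$ is a compact coset nilspace of finite rank, so \cite[Theorem 1.6]{cs} applies to it. That theorem gives the stated conclusion with $N/\Gamma$ replaced by one of finitely many $d$-step compact nilspaces of finite rank, and with $F$ of bounded Lipschitz norm. By the Arzel\`a--Ascoli theorem, after halving $\eps$ we may take $F$ from a finite list.

By the toral embedding theorem \cite[Theorem 1.1]{cgss}, each of these nilspaces has a continuous injective morphism into a nilmanifold of degree $\leq d$ with connected filtration groups. Passing to the universal cover of the Lie group does not change the cubes of this nilmanifold. We compose with the embedding and extend $F$ by Tietze's theorem.
\end{proof}

\section{The Host--Kra factors}\label{hk-app}

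Let $V$ be a countable abelian group that is the union of an increasing sequence of finite subgroups $V_L$. A \emph{$V$-system} $\YY$ is a standard probability space $(Y,\nu)$ with a measure-preserving action $(T^u)_{u\in V}$. A measurable map $Q\colon Y\to\T$ is a \emph{polynomial of degree $\leq d$} if $\partial_{u_1}\dots\partial_{u_{d+1}}Q=0$ almost everywhere for all $u_i\in V$, where $\partial_uQ\coloneqq Q\circ T^u-Q$.

Write $\Delta_uf\coloneqq(f\circ T^u)\overline f$. Whether or not $\YY$ is ergodic, the Gowers--Host--Kra seminorms of $f\in L^\infty(\YY)$ are given by
\begin{equation}\label{seminorm}
\|f\|_{U^{k+1}(\YY)}^{2^{k+1}}=\lim_{L_1\to\infty}\dots\lim_{L_{k+1}\to\infty}\E_{u_1\in V_{L_1},\dots,u_{k+1}\in V_{L_{k+1}}}\int_Y\Delta_{u_1}\dots\Delta_{u_{k+1}}f\,d\nu.
\end{equation}
They satisfy $|\int f\,d\nu|\leq\|f\|_{U^{k+1}(\YY)}$. By \eqref{seminorm}, the seminorm is unchanged if $f$ is lifted to an extension of $\YY$, or is multiplied by $e(Q)$ for a polynomial $Q$ of degree $\leq k$.

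If $\YY$ is ergodic, its Host--Kra factor $\ZZ^{\leq k}(\YY)$ has the following properties:
\begin{itemize}
\item[(i)] $\E(f\mid\ZZ^{\leq k}(\YY))=0$ if and only if $\|f\|_{U^{k+1}(\YY)}=0$;
\item[(ii)] every polynomial of degree $\leq k$ is $\ZZ^{\leq k}(\YY)$-measurable.
\end{itemize}
See \cite{hk} for actions of $\Z$, and \cite[Appendix A]{btz} for countable abelian groups.

\end{document}
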